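\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Stability and self-properties of codimension-2 Lovelock braneworlds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tensor, vector and scalar perturbations of flat and de Sitter codimension-2 braneworlds in six-dimensional Lovelock theory, for arbitrary bulk parameters. We show that every self-accelerating vacuum with positive induced Newton's constant is unstable or strongly coupled. So is every compact two-brane vacuum: if its bulk is otherwise healthy, it has a scalar with $m^2<-4H^2$. Self-tuning, on the other hand, survives. For positive tension and Newton's constant we give necessary and sufficient conditions for the mode stability of the bulk throughout the self-tuning regime. The main tools are a positive norm and a sum-of-squares identity for the scalar sector. The identity also proves the scalar mode stability of asymptotically flat or anti de Sitter Lovelock black holes with hyperbolic perturbation equations, including Schwarzschild anti de Sitter in every dimension $D\geq5$.
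\end{abstract}

\section{Introduction}

The acceleration of the Universe raises two questions: what sets its tiny curvature, and why the much larger vacuum energy of particle physics does not contribute to it. Braneworlds suggest an answer to each. In a \emph{self-accelerating} vacuum the curvature of the brane has a geometrical origin, while in a \emph{self-tuning} vacuum it does not respond to the brane tension. Such vacua are only useful if they are stable. The self-accelerating branch of the Dvali-Gabadadze-Porrati (DGP) model \cite{dgp}, for example, has a ghost \cite{dgpghost}.

Charmousis and Papazoglou \cite{CP} found both kinds of vacua for conical branes in six-dimensional Lovelock theory, where the Gauss-Bonnet term induces an Einstein tensor on the brane \cite{junction}. They classified the solutions for certain combinations of the bulk parameters and left their stability open. The cosmology of these branes was developed in \cite{CKP}, and linearised gravity on a thickened brane had been considered in \cite{kanno}.

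Several related results are now available. The vacuum of the Gauss-Bonnet branch has a ghost \cite{BD}, and ghosts also afflict unwarped Gauss-Bonnet compactifications \cite{compact}. In Einstein theory, de Sitter compactifications have a tachyon unless enough flux supports them \cite{KSM}. The closest work concerns Lovelock black holes, of which the braneworlds are double Wick rotations. Their master equations and short-wavelength instabilities are known \cite{DG,TS,RTW,penrose}. However, the scalar criterion of \cite{TS} was only shown to be necessary for stability. Sufficiency has been obtained for special families, most recently in \cite{alipour}. Moreover, the Wick rotation changes the time direction, so black hole stability does not carry over \cite{GH}. For a braneworld the unknown is the four-dimensional mass. One must show that it is real, exclude negative values of $m^2$ which correspond to no black hole harmonic, and check the Higuchi bound \cite{higuchi}.

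In the present paper we carry out this analysis. We find that the whole self-accelerating window of \cite{CP} is excluded, and that no compact vacuum is stable. We then determine which of the positive tension self-tuning vacua are stable. The instabilities do not depend on the internal structure of a thin brane. The stability statements concern the bulk modes, in a sense made precise in Sec.~\ref{meaning}.

We first recall the solutions and derive their perturbation equations. We then go through the possible classes of vacua and collect the consequences for self-acceleration and self-tuning in Sec.~\ref{self}. Finally, we apply the scalar identity to black holes and conclude. The longer calculations are in the Appendices.

\section{Codimension-2 braneworlds}

Let us consider the action
\be
S=\frac1{16\pi G_6}\int d^6x\sqrt{-g}\left(R+\frac\alpha6\,\mathcal L_{GB}-20a^2\right),
\ee
where $\mathcal L_{GB}$ is the Gauss-Bonnet density, $\alpha\neq0$, and $a^2$ may have either sign. The warped vacua are \cite{CP}
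\be\label{metric}
ds^2=Vd\theta^2+\frac{dr^2}V+r^2h_{\mu\nu}dx^\mu dx^\nu,\qquad
V=\kappa-r^2\psi,\qquad \psi+\alpha\psi^2=a^2+\frac\mu{r^5}.
\ee
Here $h_{\mu\nu}$ is Minkowski space ($\kappa=0$) or unit de Sitter space ($\kappa=1$), and $\theta$ has period $2\pi c$. There are also unwarped de Sitter vacua, treated in Sec.~\ref{nariai}, and a locally Minkowski cone, which we leave aside. We write $g_{ab}$ and $D_a$ for the metric and derivative of the internal space, and define
\be
w=1+2\alpha\psi,\qquad \Delta=1+4\alpha a^2,\qquad T=r^3w,\qquad M=\tfrac52\mu .
\ee
Then $w^2=\Delta+4\alpha\mu/r^5$. The Einstein branch has $w>0$, the Gauss-Bonnet branch has $w<0$, and $\Delta=0$ is the Born-Infeld (BI) point. For $\mu\neq0$ a zero of $w$ is a curvature singularity. Differentiating (\ref{metric}) gives two relations that we will use throughout,
\be\label{bg}
V-\tfrac12rV'=\kappa-\frac MT,\qquad\qquad \left(\frac{V'}r\right)'=-\frac{2MT'}{r^2T^2}.
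\ee

The bulk is a maximal interval with $V>0$, and the branes sit at simple zeros $r_h$ of $V$. A brane has deficit angle $2\pi(1-\beta)$ with $\beta=c|V'_h|/2$, and for $\kappa=1$ its Hubble rate is $H=1/r_h$. The junction conditions relate these to the tension $\sigma$ and the induced Newton's constant \cite{CP,junction},
\be\label{junc}
4G_6\sigma=(1-\beta)w_h,\qquad G_4=\frac{3G_6}{4\pi\alpha(1-\beta)},\qquad w_h=1+2\alpha\kappa H^2 .
\ee
For $\alpha<0$ and $\kappa=1$, the self-acceleration index of \cite{CP} is
\be
s=\frac1{2|\alpha|H^2},\qquad w_h=1-\frac1s ,
\ee
and a vacuum is self-accelerating if $1/2\lesssim s\lesssim3/2$. It is self-tuning if it has a single brane and $|\alpha|\kappa H^2\ll1$, since a change of $\sigma$ is then absorbed by $c$.

\section{Linear perturbations}

We decompose the perturbations into four-dimensional tensors, vectors and scalars. Their mass $m^2$ is the eigenvalue of $\Box-2\kappa$, $\Box-3\kappa$ and $\Box$ respectively, with $\Box$ built from $h_{\mu\nu}$. On a de Sitter brane it is therefore measured in units of $H^2$. The angular wavenumber is $\omega=n/c$ with $n=0,1,2,\dots$, and we set $\nu=n/\beta$.

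\subsection{Tensor and vector modes}

As shown in Appendix A, the linearised equations are those of Einstein theory with three weights,
\be\label{Z}
Z_2=\frac T{r^3}=w,\qquad Z_1=\frac{T'}{3r^2}=\frac{w^2+5\Delta}{6w},\qquad
Z_0=\frac{T''}{6r}=-\frac{w^4-50\Delta w^2+25\Delta^2}{24w^3}.
\ee
The tensor and vector equations are the Wick rotations of those of \cite{TS}. For $\delta g_{\mu\nu}=r^2\phi\,t_{\mu\nu}(x)$, with $t_{\mu\nu}$ transverse and traceless,
\be\label{tensor}
(r^2T'V\phi')'-\frac{\omega^2r^2T'}V\,\phi+\frac{m^2}2\,rT''\phi=0 ,
\ee
and the kinetic norm is $\int r^2Z_0\,\phi^2$. For $\delta g_{a\mu}=r^2A_av_\mu(x)$, with $v_\mu$ transverse and $\omega\neq0$, one has $A_a=\epsilon_{ab}D^b\Omega/(r^2T')$ and
\be\label{vector}
\left(\frac{V\Omega'}{r^2T'}\right)'-\frac{\omega^2\Omega}{r^2T'V}+\frac{m^2+6\kappa}{3r^3T}\,\Omega=0 .
\ee
For $\omega=0$ the vector equation is $V(r^3TA_\theta')'+\frac13(m^2+6\kappa)r^2T'A_\theta=0$. Setting $A_\theta=Vb/r^2$ and using (\ref{bg}), it becomes
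\be\label{vector0}
\left(\frac{TV^2b'}r\right)'+\frac{m^2T'V}{3r^2}\,b=0 .
\ee

Where $Z_0<0$, tensor wave packets are ghosts. Where $Z_0Z_1<0$ or $Z_1Z_2<0$, the tensor or vector equation has a gradient instability. If a weight vanishes identically, some modes lose their kinetic or gradient term and the vacuum is strongly coupled. These failures are local, so no condition at the brane can cure them. We call the bulk \emph{healthy} if all three weights are positive in its interior. From (\ref{Z}), this means
\be\label{healthy}
w>0,\qquad \Delta>0,\qquad 25-10\sqrt6<X<25+10\sqrt6,\qquad X\equiv w^2/\Delta .
\ee
These are the thresholds familiar from black holes \cite{TS,RTW,alipour}. In a healthy bulk the function
\be\label{q}
q\equiv1-\frac{TT''}{2T'^2}=\frac{3(X-5)^2}{2(X+5)^2}
\ee
satisfies $0\leq q<1$ and has at most one zero. Furthermore, (\ref{vector0}) gives $m^2\geq0$, so the axisymmetric vectors need no further discussion.

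\subsection{Scalar modes}

In longitudinal gauge we write $\delta g_{ab}=F_{ab}f(x)$ and $\delta g_{\mu\nu}=2r^2\Phi f(x)h_{\mu\nu}$, with $\Box f=m^2f$ and $m^2\equiv4\lambda$. Let us define
\be
\chi=T'\Phi,\qquad S_{ab}=\frac T{2r}\left(g_{ab}\tr F-F_{ab}\right),\qquad \Sigma_{ab}=S_{ab}+\chi g_{ab}.
\ee
The traceless $(\mu\nu)$ equations and the $(a\mu)$ equations are constraints. In Appendix A we show that they read
\be\label{constr}
\tr\Sigma=2q\chi,\qquad D^b\Sigma_{ab}=0 .
\ee
For constrained perturbations supported away from the branes, the quadratic action is
\be\label{S2}
S_2=\frac1{8\pi G_6}\int d^4x\sqrt{-h}\left[\N f\Box f-4(\Q-\kappa\N)f^2\right],
\ee
where, with $\hat S$ the traceless part of $S$ and the integrals taken over the internal space,
\begin{align}
\N&=\int\frac rT\left[\tfrac12\hat S_{ab}\hat S^{ab}+q(1-q)\chi^2\right],\label{N}\\
\Q&=\int\left[\frac{r^2}{2T'}\Big|D_a\chi+\frac{T'}TS_{ab}D^br\Big|^2-\frac{Mr}{T^2}\det S\right].\label{Q}
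\end{align}
Hence the scalar norm is positive in every healthy bulk, and $\Q/\N$ is the Rayleigh quotient for $\lambda+\kappa$.

To separate variables we take $\chi\propto\cos\omega\theta$, $\Sigma^r_r=u\cos\omega\theta$ and $\Sigma_{r\theta}=(\omega J/V)\sin\omega\theta$. In terms of
\be
y=T\Phi-J,\qquad P=(\lambda+\kappa)T-M,
\ee
the constraints and the $(r\theta)$ and $(rr)$ equations are
\begin{align}
y'&=\frac T{T'}\chi'+u-\chi, & (Vu)'&=qV'\chi-\frac{\omega^2J}V,\label{c}\\
rVy'&=\lambda y-\frac{P\chi}{T'}, & Pu+M\chi&=rT\left(\frac{\omega^2y}V-\frac{V'y'}2\right).\label{e}
\end{align}
For $\omega=0$ there is no $(r\theta)$ equation, but for $\lambda\neq0$ it can be imposed to fix the additive constant in $y$ (Appendix B). Eliminating $u$ and $\chi$ gives
\be\label{master}
\left(\frac{r^2T'V}{P^2}\,y'\right)'=\left[\frac{r^2\omega^2T'}{VP^2}+\lambda r\left(\frac{T'}{P^2}\right)'\right]y ,
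\ee
which agrees with the master equation of \cite{TS}, as we will see in Sec.~\ref{BH}.

The bracket in (\ref{master}) has no definite sign. Let us, however, introduce
\be\label{BY}
B=\frac{PTV'}{T'}-2MV,\qquad Y=\frac{B\chi-\lambda TV'y}{2P}.
\ee
In Appendix B we prove that every solution satisfies
\be\label{key}
\left(-\frac{2r\,yY}B\right)'=\frac{4P^2Y^2}{VT'B^2}-\frac{2\lambda\,r\,qTV'^2}{B^2}\,y^2+\frac{r^2\omega^2T'}{VP^2}\,y^2 .
\ee
For $\lambda<0$ all three terms on the right are non-negative. In the language of \cite{IK}, this is an explicit $S$-deformation.

\subsection{Conditions at the branes}\label{meaning}

At proper distance $\rho$ from a brane, each of $\phi$, $\Omega$ and $y$ has a \emph{regular} solution $\sim\rho^\nu$ and a singular one, $\sim\rho^{-\nu}$ or $\log\rho$. For a strictly conical brane the linearised junction conditions are additional restrictions on the regular solutions, such as $m^2\phi(r_h)=0$. They overdetermine the axisymmetric problem, so a complete spectrum requires a model of the brane core. We will use two notions which do not depend on that model.

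\begin{itemize}
\item A healthy vacuum is \emph{mode stable} if all its regular normalisable modes have real $m^2\geq0$ and, for $\kappa=1$, all massive tensors obey the Higuchi bound $m^2\geq2$. Further restrictions at the brane can only remove such modes.

\item A vacuum is \emph{unstable} if it is not healthy, or if a constrained perturbation vanishing near the branes has a Rayleigh quotient which violates these bounds. Indeed, take any axisymmetric model of a sufficiently thin brane whose mass operator is self-adjoint in the kinetic norm. If that norm is not positive there is a ghost. If it is positive, the min-max principle puts part of the spectrum at or below the quotient.
\end{itemize}

A perturbation that is regular at a brane can be removed from its neighbourhood at no cost, because the brane has codimension two. We multiply $\phi$ or $\chi$ by a function $\eta$ which rises linearly in $\log|r-r_h|$, from $0$ at $|r-r_h|=\delta^2$ to $1$ at $|r-r_h|=\delta$. Then $\int V\eta'^2dr=O(1/|\log\delta|)$. For axisymmetric scalars we recompute $u$ from $(Vu)'=qV'\chi$. It stays bounded, and the $O(\delta)$ change of $Vu$ is cancelled by adding to $\chi$ an $O(\delta)$ multiple of a fixed interior bump. The Rayleigh quotient therefore converges to its original value as $\delta\to0$.

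\section{Stability of the braneworld solutions}

Let us first list the healthy warped vacua. By (\ref{healthy}) the bulk cannot reach $w=0$, and it reaches $r=0$ only if $\mu=0$. It cannot end at a double zero of $V$, since by (\ref{bg}) this is a maximum for $\kappa=1$, and forces $V\equiv0$ for $\kappa=0$. If its lower end is a brane, (\ref{bg}) gives $M>0$, so that $V'/r$ is strictly decreasing. Hence, for all $(\alpha,a^2,\mu)$, there are three possibilities.

\begin{itemize}
\item Two branes $r_-<r_+$, with $M>0$. Here $V'(r_+)<0$ requires $\kappa=1$.
\item One brane and $\mu=0$, with $\kappa=1$ and $0<r<r_h$.
\item One brane and $M>0$, with $r_h<r<\infty$. Then $a^2\leq0$, and $V'>0$ everywhere because $V'/r$ decreases to a non-negative limit.
\end{itemize}

\subsection{The two-brane vacua}

In this case $V'$ has a single zero $r_0$. We will construct an axisymmetric scalar perturbation with $\Q<0$. Let us set $\omega=0$ and $\lambda=-1$. Then $P=-M$, so the system (\ref{c}), (\ref{e}) has no singular point between the branes. With $S_r\equiv S^r_r=u-\chi$, the last equation of (\ref{e}) becomes
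\be\label{Sr}
MS_r=\tfrac12rTV'y' ,
\ee
and $S_r(r_0)=0$. For any such solution, the integrands of $\N$, and of the bilinear form $\Q$ paired with an arbitrary constrained axisymmetric perturbation $\tilde S$, are total derivatives (Appendix B). Per unit length in $\theta$,
\be\label{green}
\N=-\left[\frac{r^2Vu\,y'}{2M}\right],\qquad\qquad \Q(S,\tilde S)=-\left[\frac{r^2Vy'\tilde S_r}{2T}\right].
\ee

On $(r_-,r_0)$ we take the solution $L$ which is regular at $r_-$, and on $(r_0,r_+)$ the solution $R$ which is regular at $r_+$. Both have positive norm, so by (\ref{green}) neither has $u(r_0)=0$. We normalise them to $u=\chi=1$ at $r_0$. Positivity then gives $y_L'(r_0)<0<y_R'(r_0)$.

The two pieces join into a continuous constrained perturbation $S$. Since $S_r(r_0)=0$, we obtain
\be
\Q(S,S)=0,\qquad \Q(S,\tilde S)=\frac{r^2V}{2T}\,(y_R'-y_L')\,\tilde S_r\Big|_{r_0}.
\ee
Now choose a compactly supported $\tilde\chi$ with $\tilde\chi(r_0)=0$, such that the integrals of $qV'\tilde\chi$ on the two sides of $r_0$ are opposite and non-zero. Then $\tilde u$ has compact support and $\tilde S_r(r_0)\neq0$. Thus $\Q<0$ for $S+\varepsilon\tilde S$, with $\varepsilon$ small and of suitable sign. The inequality survives smoothing at $r_0$ and cutting off at the branes.

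We conclude that every healthy two-brane vacuum has scalar spectrum at $m^2<-4$, whatever the tensions.

\subsection{The Nariai vacua}\label{nariai}

For constant $r=1/H$, the field equations of Appendix A fix the internal curvature to be $H^2(w+2)/w$, and
\be\label{Znariai}
Z_2=w,\qquad Z_1=\frac{w+2}3,\qquad Z_0=\frac{w^2+4w-2}{3w}.
\ee
A healthy bulk is therefore a sphere with two conical points. Equations (\ref{constr})--(\ref{Q}) still hold with $Dr=0$ and $M=T$, if $T,T',T''$ stand for the constants $r^3Z_2$, $3r^2Z_1$, $6rZ_0$. The perturbation $\chi=1$, $\hat S=0$ has $\Q/\N=-(1-q)/q$ with $q=6/(w+2)^2$. Hence
\be
m^2=-\frac4q=-\frac23(w+2)^2<-4 ,
\ee
and these vacua are also unstable. For $w=1$ we recover the Einstein value $m^2=-6$.

\subsection{Zero black hole mass $\mu=0$}\label{massless}

In units $H=1$ we have $V=1-r^2$, $T\propto r^3$ and $\omega=\nu$. The bulk is locally $dS_6$ and $r=0$ is a horizon. The mirror copy $r<0$ used in \cite{CP} has the same modes. The tensor equation (\ref{tensor}) has the exact solution
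\be\label{ghost}
\phi=\left(\frac{\sqrt{1-r^2}}r\right)^{\nu},\qquad m^2=\nu(3-\nu),
\ee
as one checks from $r^4V\phi'=-\nu r^3\phi$. It is normalisable for $\nu<3/2$, and $\nu=0$ is the massless graviton.

For any angle excess, $\beta>1$, the $n=1$ mode has $0<m^2<2$. Its helicity-0 component is then a ghost \cite{higuchi}, as on the self-accelerating branch of DGP. This mode vanishes on the brane, so it leaves the induced metric unchanged, and its angular dependence makes it orthogonal to the massless graviton. The vacuum is unstable.

For an angle deficit, $\beta<1$, we have $\nu=0$ or $\nu>1$. Recall that a positive solution of a Sturm-Liouville equation at $m^2=m_0^2$ bounds its regular modes by $m^2\geq m_0^2$. The three sectors are then as follows.

\begin{itemize}
\item For tensors with $1<\nu\leq3/2$, (\ref{ghost}) gives $m^2>2$, and a larger $\nu$ only raises the spectrum. For $\nu=0$ and $m^2\neq0$, the function $\zeta=r^4V\phi'$ obeys $(\zeta'/r^2)'+m^2\zeta/(r^4V)=0$. This has the positive solution $\zeta=rV$ at $m^2=2$.

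\item For vectors, $\Omega=r^2\sqrt V$ solves (\ref{vector}) with $\nu=1$ and $m^2=0$. Hence $m^2\geq0$ for $\nu>1$.

\item For scalars with $\lambda\neq-1$, (\ref{master}) reads $(Vy'/r^2)'-\nu^2y/(r^2V)+m^2y/r^4=0$, so $m^2\geq0$. For $\lambda=-1$ we have $P=0$, and (\ref{e}) forces $y=0$ because $\nu\neq1$. Then (\ref{c}) gives $(r^4V\varphi')'=r^4(4+\nu^2/V)\varphi$ for $\varphi=\chi/r^3$, which has no regular normalisable solution.
\end{itemize}

Thus the healthy $\mu=0$ vacua are mode stable for $\beta<1$ and unstable for $\beta>1$.

\subsection{The non-compact vacua}\label{noncompact}

Here $M>0$ and $V'>0$. We take $\beta<1$, and for $\kappa=1$ we assume in addition
\be\label{regime}
\alpha>0,\qquad \alpha H^2\leq\tfrac18 ,
\ee
which contains the self-tuning regime.

\subsubsection{Tensors and vectors}

For $\kappa=0$, equations (\ref{tensor}) and (\ref{vector}) give $m^2\geq0$ directly. For $\kappa=1$ the vectors are treated in Appendix C. To establish the Higuchi bound, let us define
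\be
p=r^2T'V,\qquad E=\frac{2V}{TV'}+\frac1{T'},\qquad g=\frac rE-rT' .
\ee
From (\ref{bg}) we find $rE'=2rq/T+4T'V/(TV')^2-E(T'E-1)$, and therefore
\be
p\phi'^2-rT''\phi^2=p\Big(\phi'-\frac gp\,\phi\Big)^2+\frac{2rq}{TE^2}\,\phi^2+(g\phi^2)' .
\ee
The last term integrates to zero, since $g(r_h)=0$ and $\phi$ is normalisable. Comparing with (\ref{tensor}), we obtain $m^2>2$.

\subsubsection{Non-axisymmetric scalars}

Let us first show that $\lambda$ is real. The mass operator is symmetric with respect to $\N$, up to boundary terms (Appendix A). Near the brane a regular mode has $\Phi=O(\rho^\nu)$ and $F=O(\rho^{\nu-2})$ in an orthonormal frame. Since $\nu>1$, the norm converges and the boundary term $O(\rho^{2\nu-2})$ vanishes. At infinity a normalisable mode decays exponentially if $a^2=0$. If $a^2<0$, it has $y=\text{const}+O(r^{-2})$ and $F,\Phi=O(r^{-3})$, and the boundary term is $O(1/r)$. As $\N>0$, it follows that $\lambda$ is real.

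Suppose now that $\lambda<-\kappa$. Then $P<0$ and $B<0$ everywhere, so we can integrate (\ref{key}) over the bulk. The quantity $ryY/B$ vanishes at the brane, and at infinity it is $O(r^{-3})$ or exponentially small. Hence $y=0$, and the whole perturbation vanishes. This settles $\kappa=0$. For $\kappa=1$, the remaining interval $-1\leq\lambda<0$ is excluded in Appendix C.

\subsubsection{Axisymmetric scalars}

For $\omega=0$ we have $Y=Vu$. Equations (\ref{c}) and (\ref{e}) give $Y'=qV'\chi$ and
\be\label{static}
(\lambda+V)u+(\kappa-V)\chi+\frac{rTV'}{2T'}\chi'=0 .
\ee
A static system of this kind also governs the tidal response of Lovelock black holes \cite{love}. By (\ref{bg}) we have $(r/TV')'=2T'(\kappa-V)/(TV')^2$, which brings it to the Sturm-Liouville form
\be\label{SL}
\left(\frac{rY'}{qTV'^2}\right)'+\frac{2T'(\lambda+V)}{T^2V'^2V}\,Y=0 .
\ee
At each end exactly one solution is square integrable with the weight multiplying $\lambda$, namely the regular or the normalisable one. The spectrum is thus real. By the oscillation theorem \cite{weidmann}, the number of negative eigenvalues is the number of interior zeros of the $\lambda=0$ solution that is square integrable at infinity. An isolated zero of $q$ is harmless here, since the theorem only needs the inverse of the leading coefficient to be locally integrable and positive almost everywhere.

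The required solution is explicit,
\be
\chi_*=\frac1r,\qquad Y_*=\frac1r\left(V-\kappa+\frac{TV'}{2T'}\right),\qquad Y_*'=\frac{qV'}r\geq0 .
\ee
(A related identity for the temperature of asymptotically flat black holes is given in \cite{penrose}.) Since $Y_*$ is increasing, there are three cases.

\begin{itemize}
\item For $\kappa=0$, $Y_*$ is positive and there is no tachyon.
\item For $\kappa=1$ and $a^2=0$, $Y_*$ increases to zero. It is negative and there is no tachyon.
\item For $\kappa=1$ and $a^2<0$, $Y_*\to+\infty$. There is exactly one tachyon if $Y_*(r_h)<0$, and none otherwise.
\end{itemize}

On a de Sitter brane we have
\be\label{onbrane}
\tfrac12r_hV_h'=\frac{5(w_h^2-\Delta)}{4w_h(w_h-1)}-1,\qquad \frac{r_hT_h'}{T_h}=\frac{w_h^2+5\Delta}{2w_h^2}.
\ee
The condition $Y_*(r_h)\geq0$ therefore becomes
\be\label{radion}
\Delta\leq\frac{w_h^2(6-w_h)}{5(3w_h-2)} .
\ee
As $\alpha\to0$ this reduces to $H^2\leq\frac53|a^2|$, which selects the larger of the two anti de Sitter bubbles of \cite{BR}.

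\section{Self-properties of the stable solutions}\label{self}

Let us first discuss \emph{self-acceleration}. For $\alpha<0$, a positive $G_4$ requires $\beta>1$ by (\ref{junc}). The two-brane and Nariai vacua have a tachyon, and the $\mu=0$ vacua have the ghost (\ref{ghost}). This leaves the non-compact vacua. These have $a^2\leq0$, hence $\Delta\geq1$, and (\ref{healthy}) implies $1-1/s=w_h\geq\sqrt{15}-\sqrt{10}$. We have thus shown that \emph{for any $a^2$ and $\mu$, and in either branch, a de Sitter vacuum with $\alpha<0$ and $G_4>0$ is unstable if}
\be\label{sstar}
s<\frac1{1+\sqrt{10}-\sqrt{15}}\simeq3.46 .
\ee
This contains the entire self-accelerating window. In particular, the two candidates favoured in \cite{CP} fail as follows.

\begin{enumerate}
\item The Gauss-Bonnet corrected Schwarzschild vacuum has $Z_0<0$ next to the brane, and therefore tensor ghosts.
\item The $\mu=0$ vacua near the BI point have a bulk ghost for $w<0$, no quadratic bulk action for $w=0$, and the Higuchi ghost (\ref{ghost}) for $w>0$.
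\end{enumerate}

One may hope to rescue a compact model by stabilising its tachyon with flux or scalar fields. Let us therefore allow any minimally coupled bulk matter obeying the null energy condition, and any internal metric. Suppose that $\alpha<0$, $\kappa=1$, and that the warp factor attains a positive minimum $r_{\min}$, at a smooth point or at an axisymmetric conical tip. Let $\psi+k$ be the internal curvature, and $\psi+b_1$, $\psi+b_2$ the eigenvalues of $-D^aD_br/r$. The formulas of Appendix A give
\be
8\pi G_6(\varrho+\bar p)=w(k+b_1+b_2)+4\alpha b_1b_2,\qquad Z_0=w+\tfrac23\alpha(k+b_1+b_2),
\ee
where $\varrho$ is the energy density and $\bar p$ the mean internal pressure. At the minimum, $\psi=1/r_{\min}^2$ and $b_{1,2}\leq-\psi$. The conditions $w>0$, $Z_0\geq0$ and $\varrho+\bar p\geq0$ then imply $3w^2\geq8\alpha^2\psi^2$. Since $w=1-2|\alpha|\psi$, every brane has
\be\label{nec}
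s\geq\frac{r_{\min}^2}{2|\alpha|}\geq1+\sqrt{2/3}\simeq1.82 .
\ee
The bound is saturated by (\ref{Znariai}) with $Z_0=0$. Hence such matter cannot reopen the window while keeping the graviton weights positive.

Let us now turn to \emph{self-tuning}. In this regime $w_h\simeq1$, so positive tension and positive $G_4$ mean $\beta<1$ and $\alpha>0$. In the non-compact vacua $X$ then decreases from $w_h^2/\Delta$ to $1$, and (\ref{healthy}) need only be checked on the brane. Collecting our results, \emph{a warped vacuum with $\alpha>0$, $\beta<1$ and $\alpha\kappa H^2\leq1/8$ is mode stable if and only if it belongs to the following list.} All the others are unstable.

\begin{itemize}
\item The flat non-compact vacua with $-\sqrt6/10\leq\alpha a^2<0$.
\item The de Sitter vacua with $\mu=0$, for which $a^2=H^2+\alpha H^4$.
\item The non-compact de Sitter vacua with $a^2=0$.
\item The non-compact de Sitter vacua with $a^2<0$ and
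\be
\frac{w_h^2}{25+10\sqrt6}\leq1+4\alpha a^2\leq\frac{w_h^2(6-w_h)}{5(3w_h-2)},\qquad w_h=1+2\alpha H^2 .
\ee
\end{itemize}

None of these conditions involves $\beta$. A vacuum in the list therefore remains stable, with the same curvature, as the tension ranges over the whole interval $0<\sigma<w_h/4G_6$. On the other hand, two of the self-tuning families of \cite{CP} are ruled out: the BI family, and the $\mu=0$ family with $\alpha<0$ and $G_4>0$.

\section{The Lovelock black holes}\label{BH}

The proof of (\ref{key}) uses only (\ref{bg}), so it applies to black holes of any Lovelock theory in $D=d+2\geq5$ dimensions. These have $V=\kappa-r^2\psi$ and $\mathcal W(\psi)=\mu/r^{d+1}$, with $\mathcal W$ a polynomial. Relations (\ref{bg}) hold with $T=r^{d-1}\partial_\psi\mathcal W$ and $M=(d+1)\mu/2$.

Consider a scalar perturbation growing as $e^{\omega t}$, with horizon eigenvalue $\gamma_s>\max(0,d\kappa)$. Its master equation is \cite{TS}
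\be
\partial_*^2\Psi=\left[\omega^2+NT\,\partial_*^2\Big(\frac1{NT}\Big)+\frac{2\gamma_sV(rNT)'}{d\,r^2NT}\right]\Psi,\qquad
N=\frac{2\gamma_s-2dV+d\,rV'}{r\sqrt{T'}},
\ee
with $\partial_*=V\partial_r$. Setting $\lambda=-\gamma_s/d$, we have $NT=-2dP/(r\sqrt{T'})$, and $y=NT\Psi$ obeys exactly (\ref{master}).

Let the black hole be asymptotically flat or anti de Sitter, with $\mu>0$ and $T,T'>0$ on and outside the horizon. Then $V'>0$, $P<0$ and $B<0$ as before. A growing mode vanishes at the horizon. At infinity it decays exponentially in the flat case. In the anti de Sitter case the Dirichlet condition selects $y=\text{const}+O(r^{-2})$, so that $ryY/B=O(r^{1-d})$. Integrating (\ref{key}), we conclude that \emph{there is no growing scalar mode if}
\be\label{TScond}
2T'^2-TT''\geq0
\ee
\emph{outside the horizon.} Takahashi and Soda \cite{TS} found an instability when (\ref{TScond}) fails, and noted that their argument does not give the converse. In Einstein theory $T=r^{d-1}$ and (\ref{TScond}) always holds. This proves the scalar mode stability of Schwarzschild anti de Sitter black holes for all $D\geq5$, a case which was left open in \cite{IK} and checked numerically for $D\leq11$ in \cite{KZ}.

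\section{Discussion and Conclusions}

We have seen that stability separates the two self-properties found in \cite{CP}. Self-acceleration is excluded for all bulk parameters by (\ref{sstar}), and in compact models with ordinary bulk matter by (\ref{nec}). Self-tuning with positive tension is compatible with bulk stability in all three sectors, on an explicit set of vacua.

The surviving models are nevertheless restricted. The massless graviton $\phi=1$ is normalisable only when $r$ is bounded. Among the vacua in our list, only the locally $dS_6$ ones have this property, and their curvature is set by the bulk cosmological constant. For the others, the crossover scale proposed in \cite{CP} obeys $r_c^2=G_6/G_4<4\pi\alpha/3$, far below the Hubble radius.

Our results do not cover everything. We have not settled the non-compact vacua with negative tension that pass the test (\ref{healthy}), nor the non-compact de Sitter vacua with $\alpha H^2>1/8$. The latter have neither self-property. Mode stability also says nothing about states confined to a resolved brane core, about non-perturbative decay, or about whether a change of tension drives the system dynamically to the new self-tuning vacuum.

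\appendix
\section{The linearised equations}

For a general warped metric let us write $\psi=(\kappa-|Dr|^2)/r^2$ and $\A^a_b=-D^aD_br/r$, and let $\Gamma$ be the internal curvature. The sectional curvatures $K_{ij}$ are $\psi$, $\Gamma$ and the eigenvalues of $\A$. In an adapted frame the field equations are $\mathcal G^M_N=8\pi G_6T^M_N$, with
\be
-\mathcal G^i_i=\sum K_{jk}+\tfrac23\alpha\sum K_{jk}K_{lm}-10a^2\qquad\text{(no sum on $i$)}.
\ee
The sums run over the planes, and the pairs of mutually orthogonal planes, orthogonal to $i$. Linearising the Lovelock tensor gives
\be
\delta\mathcal G^M_N=-\tfrac14\sum Z_{MKL}\,\delta^{MKL}_{NIJ}\,\delta R^{IJ}{}_{KL}.
\ee
Here $Z_{MKL}-1$ is $\frac23\alpha$ times the sum of the three sectional curvatures orthogonal to $M,K,L$. We write $Z_k$ when $k$ of these indices are internal. Thus $Z_2=w$ and $Z_0=1+\frac23\alpha(\Gamma+\tr\A)$. For (\ref{metric}) we have $\A^a_b=-(V'/2r)\delta^a_b$, $\Gamma=-V''/2$ and $Z_1=1+\frac23\alpha(\psi+\tr\A)$, which gives (\ref{Z}). The same weights appear in \cite{RTW,penrose}. In components,
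\begin{align}
\delta\mathcal G^\mu_\nu&=Z_0\,\delta R^{\mu\rho}{}_{\nu\rho}+Z_1\,\delta R^{\mu a}{}_{\nu a}+\text{trace},\qquad
\delta\mathcal G^a_\mu=Z_1\,\delta R^{a\rho}{}_{\mu\rho}+Z_2\,\delta R^{ab}{}_{\mu b},\nonumber\\
\delta\mathcal G^a_b&=Z_2\left(\delta R^{a\rho}{}_{b\rho}-\delta^a_b\,\delta R^{c\rho}{}_{c\rho}\right)-\tfrac12Z_1\delta^a_b\,\delta R^{\rho\sigma}{}_{\rho\sigma}.
\end{align}

Let a bar denote $\bar F=g\tr F-F$. For scalar perturbations the Gauss, Codazzi and Ricci equations give
\begin{align}
\delta R^{\mu\rho}{}_{\nu\rho}&=-\frac\Phi{r^2}(2\nabla^\mu\nabla_\nu+\delta^\mu_\nu\Box)f+3\delta^\mu_\nu f\delta\psi, &
\delta R^{a\mu}{}_{b\nu}&=-\frac{F^a_b}{2r^2}\nabla^\mu\nabla_\nu f+\delta^\mu_\nu f\delta\A^a_b,\nonumber\\
\delta R^{a\rho}{}_{\mu\rho}&=-3\Big(D^a\Phi-\frac{F^{ab}D_br}{2r}\Big)\nabla_\mu f, &
\delta R^{ab}{}_{\mu b}&=-\frac r2D_b\Big(\frac{\bar F^{ab}}r\Big)\nabla_\mu f ,
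\end{align}
where, lowering the index of $\delta\A^a_b$ with the background metric,
\begin{align}
\delta\A_{ab}&=-\frac1{r^2}D_{(a}(r^2D_{b)}\Phi)+\frac{V'}{2r}F_{ab}+\frac{D^cr}r\Big(D_{(a}F_{b)c}-\tfrac12D_cF_{ab}\Big),\label{dA}\\
r^2\delta\psi&=F^{ab}D_arD_br-2\kappa\Phi-2rDr\cdot D\Phi .
\end{align}
The traceless $(\mu\nu)$ equation gives $\tr F=-2rT''\Phi/T'$. Using it in the $(a\mu)$ equation, we obtain (\ref{constr}). The remaining components are
\be\label{ab}
r^4\delta\mathcal G^a_b=\Sigma^a_b\,\Box f-4\E^a_b\,f,\qquad \E=rT\,\overline{\delta\A}+\tfrac12r^2T'\delta\psi\,g .
\ee
Once the constraints hold, the Bianchi identity implies that $\delta\mathcal G^\mu_\mu=0$ and that $r^4\delta\mathcal G^a_b$ is conserved. The $(\theta\theta)$ equation therefore follows from the other two. With $S_\theta\equiv S^\theta_\theta=J'-\chi$, these read
\begin{align}
\lambda J&=-rV(T\Phi'-S_\theta)-(V-\tfrac12rV')T\Phi,\nonumber\\
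\lambda u&=rV'\big(S_\theta-\tfrac12T\Phi'\big)-VS_r-rVu'-\kappa\chi+\frac{r\omega^2}V(T\Phi-2J).
\end{align}
Substituting $T\Phi'=y'+S_\theta$ and $Vu'=\frac12V'(S_\theta-S_r)-\omega^2J/V$ gives (\ref{e}).

The quadratic action is $-(32\pi G_6)^{-1}\int\sqrt{-g}\,\delta g_{MN}\delta\mathcal G^{MN}$, and on the constraints only (\ref{ab}) contributes. This gives (\ref{S2}) with
\be
\N=-\tfrac14\int F^{ab}\Sigma_{ab}=-\int\frac rT\Big(\det S+\tfrac12\chi\tr S\Big),\qquad \Q-\kappa\N=-\tfrac14\int F^{ab}\E_{ab}.
\ee
Being second variations, both bilinear forms are symmetric up to boundary terms. These terms contain no derivative of $F$, because (\ref{dA}) is of first order in $F$. Since $\tr S=-2(1-q)\chi$, the first form is (\ref{N}).

For the second form, let $t=\tr S$ and $v_a=S_{ab}D^br$. We integrate by parts, using $D^bS_{ab}=-D_a\chi$ and $D\Phi=D\chi/T'+t\,Dr/T$. The three terms of (\ref{dA}) and the $\delta\psi$ term contribute, in this order,
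\begin{align}
&\frac{r^2}{2T'}|D\chi|^2+\frac{r^2}{2T}\,t\,D\chi\cdot Dr,\qquad\qquad -\frac{r^2V'}T\det S,\nonumber\\
&\frac{r^2}T\,D\chi\cdot(v-t\,Dr)+\frac rT\Big(V+\tfrac12rV'-\frac{rT'V}{2T}\Big)\det S,\nonumber\\
&\frac{r\,t}{2T}\Big(\kappa\chi+\frac{rT'}T\,v\cdot Dr+rD\chi\cdot Dr\Big).
\end{align}
Adding $\kappa\N$, and using (\ref{bg}) and the Cayley-Hamilton relation $|v|^2=t\,v\cdot Dr-V\det S$, we obtain (\ref{Q}).

\section{The scalar identities}

Eliminating $u$ between the first equation of (\ref{c}) and the second of (\ref{e}) leaves the closed system
\be\label{sys}
rVy'=\lambda y-\frac{P\chi}{T'},\qquad \Big(\frac\chi P\Big)'=\frac{T'}{P^2}\Big[(\lambda+V)y'-\frac{r\omega^2}Vy\Big],
\ee
which is equivalent to (\ref{master}). Let $W=PTV'-2MT'(\lambda+V)$. From (\ref{bg}), $(T/T')'=2q-1$ and $P=T(\lambda+V-\frac12rV')$, we have
\be\label{Bp}
\Big(\frac{TV'}P\Big)'=\frac W{rP^2},\qquad B'=\frac W{rT'}+2qV'P=\frac{B-2\lambda M}r+2qV'P .
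\ee
Differentiating $Y$ in (\ref{BY}), the terms containing $W$ combine into $W(rVy'-\lambda y+P\chi/T')/(2rP^2)$, which vanishes. Hence
\be\label{yY}
Y'=qV'\chi-\frac{r\omega^2BT'}{2VP^2}\,y,\qquad y'=-\frac{2\lambda M}{rB}\,y-\frac{2P^2}{rVT'B}\,Y,\qquad \chi=\frac{\lambda TV'y+2PY}B .
\ee
In the derivative of $-2ryY/B$, the coefficient of $yY$ is
\be
\frac2{B^2}\left(rB'-B+2\lambda M-2rqV'P\right),
\ee
which is zero by (\ref{Bp}). The remaining terms are those of (\ref{key}).

For $\omega=0$, equations (\ref{e}) give $Y=Vu$, so (\ref{yY}) reproduces the second constraint in (\ref{c}). The map $(y,\chi)\mapsto(Y,\chi)$ is invertible where $\lambda V'\neq0$. For $\lambda\neq0$ the solutions of (\ref{sys}) are therefore precisely the axisymmetric modes.

Finally, let $\omega=0$, $\kappa=1$ and $\lambda=-1$. Differentiating the first equation of (\ref{sys}) and using (\ref{Sr}), we get
\be\label{last}
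(r^2Vy')'=\tfrac12r^2V'y'+\frac{rM}TS_\theta=\frac{rM}T(S_r+S_\theta).
\ee
Together with $Vu'=\frac12V'(S_\theta-S_r)$, this gives
\be
-\Big(\frac{r^2Vuy'}{2M}\Big)'=-\frac rT\Big[S_rS_\theta+\tfrac12\chi(S_r+S_\theta)\Big],
\ee
which is the integrand of $\N$. The integrand of $\Q(S,\tilde S)$ is
\be
\frac{r^2Vy'}{2T}\Big(\tilde\chi'+\frac{T'}T\tilde S_r\Big)-\frac{Mr}{2T^2}\big(S_r\tilde S_\theta+S_\theta\tilde S_r\big).
\ee
We insert the constraint $\tilde\chi'=-\tilde S_r'-V'(\tilde S_r-\tilde S_\theta)/2V$. The coefficient of $\tilde S_\theta$ vanishes by (\ref{Sr}), and by (\ref{last}) the rest equals $-(r^2Vy'\tilde S_r/2T)'$. This proves (\ref{green}).

\section{Light modes on a de Sitter brane}

We consider the vacua of Sec.~\ref{noncompact} with $\kappa=1$ and $\omega\neq0$. Let $z=r\omega$ and $z_0=r_h\omega$. Since $\beta<1$ and $\Delta\leq1$, equations (\ref{onbrane}) and (\ref{regime}) give
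\be
z_0>\tfrac12r_hV_h'\geq\frac{5+w_h}{4w_h}\geq\frac54 .
\ee
For $l=-\lambda\in[0,1]$, the function $\Theta=z^2-l^2+lV$ is thus positive. For a scalar mode we define
\be
\Omega=r\chi,\qquad \Pi=\frac V{T'\Theta}\Big(\Omega'-\frac{l\,\Omega}{rV}\Big).
\ee
The second equation of (\ref{sys}) gives $y=-P\Pi+(1-l)V\Omega/\Theta$. We insert this in the first and use
\be
\Big(\frac V\Theta\Big)'+\frac{2l}{r\Theta}=-\frac{2(z^2-l^2)P}{rT\Theta^2}.
\ee
The factor $P$, which may have a zero in the bulk, then cancels. We obtain $(\Omega\Pi)'=I_l$, where
\be
I_l=\frac{T'\Theta}V\Pi^2+\frac{\Omega^2}{r^2T'V}-\frac{2(1-l)(z^2-l^2)}{rT\Theta^2}\,\Omega^2 .
\ee
A regular normalisable mode vanishes at the brane, and at infinity $\Omega$ decays exponentially or tends to a constant. It therefore has $\int I_l\,dr=0$. Moreover, $\omega^2\int I_0\,dr$ is exactly the quadratic form of the vector equation (\ref{vector}) at $m^2=0$. Both sectors are thus settled if $\int I_l\,dr>0$ for every such $\Omega\neq0$.

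Let us set $\gamma=(z_0-l)/(z^2-l^2)$, $\tau_1=rT'/T$ and $\tau_2=rT''/T'$. Completing the square,
\be
I_l=\frac{T'\Theta}V\Big(\Pi-\frac{\gamma\Omega}{rT'}\Big)^2+\Big(\frac{\gamma\Omega^2}{rT'}\Big)'+\frac{U\,\Omega^2}{r^2T'},
\ee
where the total derivative integrates to zero and
\be
U=\frac{z^2-z_0^2}{V(z^2-l^2)}+(1+\tau_2)\gamma-r\gamma'-l\gamma^2-\frac{2\tau_1(1-l)(z^2-l^2)}{\Theta^2}.
\ee
In a healthy bulk with $\alpha>0$ we have $\tau_2\geq0$ and $X\geq1$. From (\ref{Z}),
\be
\tfrac65(3+\tau_2)-2\tau_1=\frac{2(X-1)(X+20)}{X(X+5)}\geq0 .
\ee
Using also $-r\gamma'\geq2\gamma$, $\gamma\leq1/(z_0+l)$ and $\Theta\geq z^2-l^2$, we find
\begin{align}
(z^2-l^2)\,U&\geq(3+\tau_2)\Big(z_0-\frac65+\frac l5\Big)-\frac{l(z_0-l)}{z_0+l}\nonumber\\
&\geq3z_0-\frac{18}5-\frac{l(2z_0-8l)}{5(z_0+l)}\ \geq\ 3z_0-\frac{18}5-\frac{z_0}{40}.
\end{align}
This is positive for $z_0\geq5/4$. Hence there is no scalar mode with $-4\leq m^2<0$, and all these vector modes have $m^2>0$.

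\end{document}
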